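\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Optimal Size Guarantees in Pareto-Stable\\ Many-to-One Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many participants a mechanism can place in a many-to-one market where both sides may have ties.
Mechanisms that are stable, Pareto optimal, and group-strategyproof for participants are known, but every deterministic one sometimes places only half as many participants as a largest stable matching.
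We show that the optimal guarantee with randomization is $3/5$, up to an additive loss of at most $1/20$ per team.
Our mechanism runs in polynomial time and has all three properties for every outcome of its lottery.
With no additive loss, it guarantees a fraction of $0.594$ in all markets, and of $0.5996$ once every team has at least three seats.
No mechanism with the three properties guarantees more than $3/5$.
\end{abstract}

\section{Introduction}

A clearinghouse that assigns students to schools or doctors to hospitals wants to leave few of them unplaced.
We call the two sides \emph{participants} and \emph{teams}.
Under strict preferences, the requirement of stability \citep{GaleSh62} leaves no choice about the number placed, since all stable matchings have the same size \citep{GaleSo85}.
With ties, their sizes can differ by a factor of two, and finding a largest one is NP-hard \citep{ManloveEtAl02}.
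Incentives are a separate obstacle: \citet{HamadaMiYa19} showed that no deterministic strategyproof mechanism improves on the trivial guarantee of one half, whatever its running time.

\begin{example}[\citealp{HamadaMiYa19}]
There are three teams with one seat each, all indifferent between $p_1$ and $p_2$.
Participant $p_1$ has the list $1\succ 2$, and $p_2$ has the list $1\succ 3$.
By symmetry, suppose that $p_2$ does not receive team~$1$.
By strategyproofness, she also does not receive it when she lists team~$1$ alone.
For that profile the mechanism places one participant, although a stable matching places both.
\end{example}

Ties also threaten efficiency, because a stable matching can be Pareto dominated \citep{ErdilEr17}.
Stability, Pareto optimality, and group-strategyproofness for participants are nevertheless compatible \citep{DomanicLaPl17b,IgarashiEtAl25,KawaseSa26}.
The algorithm of \citet{IgarashiEtAl25} achieves them directly.
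It keeps ties intact, lets each unmatched participant become eligible for her next indifference class, and re-optimizes a single matching over all eligible pairs.
Its authors choose the objective so as to be fair among teams.
We use their idea with a different objective, in order to place many participants.

The mechanisms above are deterministic, so their guarantee is one half.
A lottery is the natural remedy, and in house allocation, where teams have no preferences, it raises the guarantee to $1-1/e\approx0.632$ \citep{KrystaEtAl19}.
In a two-sided market, however, Pareto optimality can force a loss that no lottery avoids.

\begin{example}\label{ex:forcing}
There are three teams with one seat each.
Team~$1$ has the preference $(p_2,p_3)\succ p_1$, where parentheses denote a tie, and the other teams are indifferent.
Participant $p_1$ lists only team~$1$, participant $p_2$ lists the tie $(1,2)$, and $p_3$ lists $2\succ3$.
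Sending each $p_i$ to team~$i$ is stable.

Suppose that $p_3$ reported $2\succ1$.
Stability would then put $p_2$ and $p_3$ in teams $1$ and~$2$, and Pareto optimality would give team~$2$ to $p_3$.
A strategyproof mechanism must therefore give her team~$2$ when she is truthful as well.
Then $p_2$ takes team~$1$, and $p_1$ is left out with certainty.
\end{example}

To our knowledge, the published work gives no guarantee above one half for mechanisms with the three properties.
How large a fraction of the optimum can such a mechanism guarantee?

\subsection{Overview of Results}

In Section~\ref{sec:warmup}, we examine two natural ways of adding a lottery to existing algorithms.
One still loses half of the participants, and the other is not Pareto optimal.

In Section~\ref{sec:main}, we present our algorithm.
As eligibility expands, it maximizes the number of filled seats first and the teams' total rank second, and only then consults a single lottery.
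It runs in polynomial time, and its output is stable and Pareto optimal.
Section~\ref{sec:sp} shows that it is group-strategyproof for every outcome of the lottery.

Our two main results follow. Write $\OPT$ for the size of a largest stable matching.
In Section~\ref{sec:size}, we prove that with $m$ teams the algorithm places at least
\[
\max\Bigl\{\tfrac35\,\OPT-\tfrac{m}{20},\;\; \tfrac{4}{5+\sqrt3}\,\OPT\Bigr\}
\]
participants in expectation.
In Section~\ref{sec:limit}, we prove that no stable, Pareto optimal, group-strategyproof mechanism guarantees a fraction above $3/5$, even if it is allowed an arbitrary additive loss depending on~$m$.
The optimal coefficient of $\OPT$ is thus exactly $3/5$.
For guarantees with no additive loss, a gap remains, which shrinks faster than exponentially in the smallest quota:
\begin{center}
\begin{tabular}{lccccc}
\toprule
Smallest quota & $1$ & $2$ & $3$ & $4$ & $5$\\
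\midrule
Our algorithm guarantees & $0.5941$ & $0.5958$ & $0.5996$ & $0.59997$ & $0.599998$\\
No mechanism exceeds & $0.6$ & $0.6$ & $0.6$ & $0.6$ & $0.6$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Further Related Work}

Without incentive constraints, a stable matching of size at least $\frac23\OPT$ can be found in polynomial time \citep{McDermid09,Kiraly13}.
\citet{HamadaMiYa19} attained this fraction with a deterministic strategyproof mechanism when teams have strict preferences.
If, in addition, each participant has a single indifference class of acceptable teams, maximum size is attainable \citep{AzizIsPa25}.
We allow arbitrary ties on both sides.

Besides the eligibility approach of \citet{IgarashiEtAl25}, our algorithm uses a device of \citet{DomanicLaPl17a}, who represent each indifference class as a separate bidder in a maximum-weight matching.
Stability, efficiency, and incentive guarantees for algorithms of this kind appear in these papers and in those of \citet{DomanicLaPl17b} and \citet{KawaseSa26}.
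We claim no novelty for these properties, and prove them for our variant to keep the paper self-contained.
Our contribution is the size guarantee and the matching impossibility.

The size analysis follows the randomized primal--dual method that \citet{DevanurJaKl13} developed for the algorithm of \citet{KarpVaVa90}, and that \citet{KrystaEtAl19} applied to house allocation.
Those analyses do not have to deal with chains of rejections that return to the participant who started them.
We handle such chains through a closure argument related to the lattice structure of stable outcomes \citep{HatfieldMi05}.
The nested lists in our impossibility proof go back to \citet{KarpVaVa90}.

\section{Preliminaries}

Let $P$ be a set of $n$ participants and $T$ a set of $m$ teams.
Team $i$ has a quota of $q_i\ge1$ \emph{seats} and a weak order $\succsim_i$ over the participants it finds acceptable.
These data are public and form a \emph{market}.
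Each participant reports a \emph{list}, which is a sequence of disjoint nonempty sets of teams called \emph{tiers}.
She is indifferent within a tier and strictly prefers earlier tiers.
She strictly prefers every listed team to being unmatched, and being unmatched to every unlisted team.

A \emph{matching} $M$ is a set of mutually acceptable pairs that contains each participant at most once and each team $i$ at most $q_i$ times.
We write $M(p)$ for the team of $p$ and $M(i)$ for the members of $i$.
Teams compare sets by stochastic dominance: $i$ weakly prefers $Q$ to $R$ if some injection $\varphi\colon R\to Q$ satisfies $\varphi(p)\succsim_i p$ for all $p\in R$.

\begin{definition}
A mutually acceptable pair $(p,i)$ \emph{blocks} $M$ if $p$ strictly prefers $i$ to her outcome in $M$, and $i$ has an empty seat or strictly prefers $p$ to one of its members.
A matching is \emph{stable} if no pair blocks it.
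It is \emph{Pareto optimal} if no other matching is weakly better for all participants and teams and strictly better for at least one of them.
It is \emph{Pareto-stable} if it is both.
\end{definition}

For a given market, a deterministic mechanism maps each profile of lists to a matching.

\begin{definition}
A deterministic mechanism is \emph{group-strategyproof} if no nonempty set of participants can change their reports so that each of them obtains an outcome she strictly prefers under her true list.
A \emph{randomized mechanism} is a probability distribution over deterministic ones.
It is Pareto-stable (resp., group-strategyproof) if all mechanisms in its support are.
\end{definition}

\section{Warm-up: Two Approaches}\label{sec:warmup}

The first approach is to run the algorithm of \citet{IgarashiEtAl25} with the participants in random order.
That algorithm lets the seats optimize one after another, and uses the order of the participants only to break the remaining ties.
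The lottery may then have no effect.

\begin{example}\label{ex:warm}
Teams $1$ and $2$ have one seat each, and team~$1$ comes first.
Participant $p_1$ lists the tie $(1,2)$, while $p_2$ lists only team~$1$.
Both teams accept both participants, and team~$1$ prefers $p_1$.
Whatever the lottery, team~$1$ takes $p_1$, and $p_2$ stays unmatched.
Yet the matching $\{(p_1,2),(p_2,1)\}$ is stable.
\end{example}

The second approach is to break all ties by lottery and run deferred acceptance.
This is stable and group-strategyproof \citep{DubinsFr81}, but not Pareto optimal.
To see this, make team~$1$ indifferent in Example~\ref{ex:warm}.
If the lottery puts $p_1$ and team~$1$ first in each other's lists, only that pair is matched, and the outcome is dominated by $\{(p_1,2),(p_2,1)\}$.

These examples suggest keeping the participants' ties intact and using them, before anything else, to fill more seats.

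\section{Main Algorithm}\label{sec:main}

Each participant $p$ draws an independent uniform number $y_p\in(0,1)$. We assume that these numbers are distinct, which holds with probability one.
Let $r_i(p)$ be the number of acceptable participants whom team $i$ ranks strictly below $p$, and set
\[
w(p,i)=K+r_i(p)+y_p,\qquad\text{where } K=n\sum_{j\in T}q_j .
\]

For the $t$-th tier of $p$'s list, we create a \emph{bid} $(p,t)$ of \emph{depth} $t$.
For each team $i$ in that tier that finds $p$ acceptable, the bid is joined to every seat of $i$ by an edge of weight $w(p,i)$.
An \emph{assignment} of a set $X$ of bids is a matching in the bipartite graph between $X$ and the seats, in which different bids of one participant are different vertices.
An assignment is \emph{optimal} if it has maximum weight and, subject to that, minimizes the total depth of its assigned bids.
In any assignment, the terms $r_i(p)+y_p$ sum to less than $K$, so an assignment of maximum weight also has maximum size.

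\begin{algorithm}[ht]
\DontPrintSemicolon
Draw the lottery numbers $(y_p)_{p\in P}$.\;
$X\leftarrow\emptyset$ and $\mu\leftarrow\emptyset$\;
\While{some participant has no bid assigned in $\mu$ and has a bid outside $X$}{
  Take the first such participant in a fixed order, and add her next bid to $X$.\;
  $\mu\leftarrow$ an optimal assignment of $X$, selected by a fixed rule\;
}
\Return the matching $M$ that sends each participant with an assigned bid to that bid's team\;
\caption{Size-first eligibility algorithm}\label{alg:main}
\end{algorithm}

\begin{example}
Run the algorithm on Example~\ref{ex:forcing}.
The bid of $p_1$ receives team~$1$.
The bid of $p_2$ then receives team~$2$, because filling two seats takes precedence over team~$1$'s preference.
When $p_3$ bids for team~$2$, still only two seats can be filled.
Since $r_1(p_2)=r_1(p_1)+1$, the optimal assignment sends $p_2$ to team~$1$ and $p_3$ to team~$2$.
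Participant $p_1$ has no further bid, so the algorithm stops.
\end{example}

The symmetric difference of two assignments consists of alternating paths and cycles.
To \emph{switch} along one of them is to exchange its edges between the two assignments, which changes their weights by opposite amounts.
Inner vertices stay assigned in a switch, so we have the following fact.
\begin{quote}
$(\ast)$ If a path starts at a bid of $p$ and ends at a seat or at a bid of some $p'\ne p$, then switching along it changes the weight by a nonzero amount.
\end{quote}
Indeed, up to sign the change is an integer plus $y_p$, or an integer plus $y_p-y_{p'}$.

\begin{lemma}\label{lem:choice}
All optimal assignments of $X$ assign the same set $C(X)$ of bids. Moreover, for $X\subseteq X'$:
\begin{enumerate}
\item[(a)] every bid in $X\setminus C(X)$ lies outside $C(X')$;
\item[(b)] if $C(X')\subseteq X$, then $C(X)=C(X')$.
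\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu'$ be optimal for $X$ and $X'$, and suppose that a bid $b\in X$ is assigned by $\mu'$ only.
Follow the path of $\mu\triangle\mu'$ that starts at $b$.
Every later bid on it is entered by an edge of $\mu$, and so lies in $X$.
Switching therefore yields assignments of $X$ and $X'$.
Since both originals are optimal, the switch changes neither the weight nor the total depth.
By $(\ast)$, the path ends at another bid of the same participant.
But then the total depth changes, a contradiction.
This proves (a) and, taking $X=X'$, the first claim.
For (b), an optimal assignment of $X'$ that uses only bids of $X$ is also optimal for $X$.
\end{proof}

\begin{definition}
A set $X$ of bids is \emph{settled} if, for each participant, it contains an initial segment of her bids (possibly empty), and all but the last bid of this segment lie outside $C(X)$.
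\end{definition}

Lemma~\ref{lem:choice}(a) immediately gives two closure properties.

\begin{lemma}\label{lem:settled}
A union of settled sets is settled.
If $X$ is settled and $p$ has no bid in $C(X)$, then adding the next bid of $p$ to $X$ gives a settled set.
\end{lemma}

In particular, every set arising in Algorithm~\ref{alg:main} is settled.
Hence no participant has two assigned bids, and the output is a matching.
We denote the final set of bids by $F$.

\begin{theorem}\label{thm:properties}
For every outcome of the lottery, Algorithm~\ref{alg:main} returns a Pareto-stable matching.
\end{theorem}

\begin{proof}
If $p$ strictly prefers a team to her outcome in $M$, then her bid containing that team lies in $F\setminus C(F)$.

\smallskip
\emph{Stability:}
Suppose that $(p,i)$ blocks $M$.
Give the unassigned bid of $p$ containing $i$ an empty seat of $i$, or the seat of a member $p'$ with $p\succ_i p'$.
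In the second case, the weight changes by at least $1+y_p-y_{p'}>0$.
Either way the weight increases, contradicting optimality.

\smallskip
\emph{Pareto optimality:}
Suppose that $M'$ Pareto dominates $M$.
For each $p$ matched in $M'$, her bid containing $M'(p)$ lies in $F$, so $M'$ defines an assignment of $F$.
Every participant matched in $M$ is matched in $M'$, and every team has at least as many members and at least as large a sum of ranks.
Thus the weight does not decrease, and it increases if a team is strictly better off or a new participant is matched.
Otherwise, some participant moves to an earlier tier and none to a later one, so the total depth decreases.
Both cases contradict optimality.
\end{proof}

\begin{proposition}
Algorithm~\ref{alg:main} runs in polynomial time, given a uniformly random ordering of the participants.
\end{proposition}

\begin{proof}
An assignment has maximum weight exactly when no alternating path or cycle increases its weight.
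Each such change is an integer plus one of $0$, $\pm y_p$, or $y_p-y_{p'}$, so its sign depends only on the order of the lottery numbers.
We may therefore use the numbers $1/(n+1),\dots,n/(n+1)$ in random order.
There are at most $nm$ iterations.
Each solves a maximum-weight bipartite matching problem, with the depths encoded in lower-order digits.
No team is adjacent to more than $n$ bids, so at most $n$ seats per team are needed.
\end{proof}

\section{Group-Strategyproofness for Participants}\label{sec:sp}

Like \citet{IgarashiEtAl25}, we follow alternating paths from the last moment at which a potential beneficiary is unassigned.
The proof becomes short if we track everyone who gains from the manipulation, as in the blocking lemma \citep{GaleSo85}.

\begin{theorem}\label{thm:sp}
For every outcome of the lottery, Algorithm~\ref{alg:main} is group-strategyproof.
\end{theorem}

\begin{proof}
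Suppose that a coalition misreports and all of its members gain.
Let $M$ be the truthful output.
Let $M'$ be the manipulated output, arising from the assignment $\mu'$ of the final bid set $F'$.
Let $G$ be the set of all participants who strictly prefer $M'$ to $M$.
Everyone outside $G$ is truthful and does no better in $M'$, so her bids in $F$ also belong to $F'$.

Consider the last state $(Y,\mu)$ of the truthful run in which some member of $G$ has no assigned bid. The initial state has this property, so such a state exists.
For $p\in G$, let $b_p$ be her true bid containing $M'(p)$.
At some state, $p$ has no assigned bid although $b_p$ has been added: this is the final state if she ends unmatched, and otherwise the state at which she adds the bid after $b_p$.
That state is no later than $(Y,\mu)$, so $b_p\in Y\setminus C(Y)$ by Lemma~\ref{lem:choice}(a).

Identify $b_p$ with the bid of $p$ that $\mu'$ assigns. Both have an edge of the same weight to her seat in $\mu'$.
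Each $b_p$ is then an end of a path in $\mu\triangle\mu'$, whose other end is a seat or a bid assigned only by $\mu$.
These $|G|$ paths are distinct, while $\mu$ assigns at most $|G|-1$ bids of members of $G$.
Hence the path from some $b_p$ ends at a seat or at a bid of a participant outside $G$.

The inner bids of this path are assigned by both $\mu$ and $\mu'$, so they too belong to participants outside $G$.
Thus every bid on the path other than $b_p$ lies in both $Y$ and $F'$.
Switching turns $\mu$ into another assignment of $Y$ and $\mu'$ into another assignment of $F'$.
By $(\ast)$, one of the two gains weight, a contradiction.
\end{proof}

\section{Size Guarantee}\label{sec:size}

We now bound the expected size of the output $M$.

\begin{theorem}\label{thm:size}
For every market and every profile of lists:
\begin{enumerate}
\item[(i)] $\E|M|\ge\frac35\OPT-\frac{m}{20}$;
\item[(ii)] if all quotas are at least $q$, then $\E|M|\ge\Bigl(\frac35-\frac{1}{5q\,2^q\,(q+1)!}\Bigr)\OPT$;
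\item[(iii)] $\E|M|\ge\frac{4}{5+\sqrt3}\,\OPT$.
\end{enumerate}
\end{theorem}

The proof splits the value of each matched pair between the participant and the team, according to a price for the team's seats.
We apply this split not to the set $F$, but to the largest settled set in a truncated market.
That set already contains every chain of rejections that an unsuccessful participant could start, so each participant faces a threshold that is independent of her own lottery number.

Let $W(Y)$ be the maximum weight of an assignment of $Y$.
The \emph{price} $\pi_i(Y)$ is the decrease in $W(Y)$ caused by deleting one seat of team $i$.
The \emph{slack} $d_i(Y)$ is the largest number of seats of $i$ left empty by a maximum-size assignment of $Y$.
Part (a) of the next lemma is a complementarity property due to \citet{Shapley62}.

\begin{lemma}\label{lem:prices}
Let $Y$ be a set of bids, and let $\mu$ be an optimal assignment of $Y$.
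\begin{enumerate}
\item[(a)] If $Y\subseteq Y'$, then $\pi_i(Y)\le\pi_i(Y')$ and $d_i(Y)\ge d_i(Y')$.
\item[(b)] If $\mu$ gives a bid of $p$ a seat of $i$, then $\pi_i(Y)\le w(p,i)$.
\item[(c)] If $d_i(Y)\ge1$, then $\pi_i(Y)<K$.
\item[(d)] If $\mu$ gives a bid $b$ a seat of $j$, the bid $b$ is adjacent to the seats of $i$, and $d_i(Y)\ge1$, then $d_j(Y)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a set $S$ of seats, let $W_S$ denote the maximum weight without $S$.
Take assignments $\lambda$ and $\lambda'$ attaining $W(Y)$ and $W_S(Y')$.
Every seat of $S$ used by $\lambda$ starts a path of $\lambda\triangle\lambda'$, and all bids on this path are entered by edges of $\lambda$, so they lie in $Y$.
Switching along all these paths gives an assignment of $Y$ that avoids $S$ and an assignment of $Y'$, with the same total weight as before.
Therefore
\[
W(Y)-W_S(Y)\le W(Y')-W_S(Y').
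\]
Taking $S$ to be one seat gives the claim about prices.
The argument works for any edge weights, and with unit weights and $S$ consisting of $d_i(Y')$ seats of $i$, it gives the claim about slacks.

(b) Remove the edge of that bid from $\mu$.

(c) Deleting one seat of $i$ does not reduce the maximum size, and the terms other than $K$ sum to less than $K$.

(d) Suppose that $d_j(Y)=0$.
Deleting the seat of $b$ then reduces the maximum size, so by K\H{o}nig's theorem this seat belongs to a minimum vertex cover.
The cover contains exactly one end of each edge of $\mu$.
It thus omits $b$, and so contains every seat of $i$.
Every maximum-size assignment uses all vertices of a minimum cover, so $d_i(Y)=0$.
\end{proof}

Fix a largest stable matching $M^*$.
Call a bid $(p,t)$ \emph{allowed} if $p$ is matched in $M^*$ and her $t$-th tier is no later than the tier containing $M^*(p)$.
Let $X$ be the union of all settled sets of allowed bids, and let $X^{-p}\subseteq X$ be the union of those that contain no bid of $p$.
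By Lemma~\ref{lem:settled}, both are settled, and a participant with no bid in $C(X)$ has all her allowed bids in $X$.
The same holds for $X^{-p}$ and participants other than $p$.

Let $\mu$ be an optimal assignment of $X$.
We say that a participant is assigned if one of her bids is.

\begin{lemma}\label{lem:compare}
For every outcome of the lottery, $|M|\ge|\mu|$.
\end{lemma}

\begin{proof}
The set $X\cup F$ is settled, so each participant has at most one bid in $C(X\cup F)$.
A participant who is unmatched in $M$ has all her bids in $F\setminus C(F)$, and hence none in $C(X\cup F)$.
Thus $|M|\ge|C(X\cup F)|\ge|C(X)|$, where the last step holds because optimal assignments have maximum size.
\end{proof}

Normalize prices by the worst member in $M^*$:
\[
\rho_i=K+\min_{p\in M^*(i)}r_i(p),\qquad \hat\pi_i(Y)=\pi_i(Y)-\rho_i,
\]
with $\rho_i=K$ if $M^*(i)$ is empty.
For $p\in M^*(i)$, define the \emph{threshold} $z_p=\hat\pi_i(X^{-p})$.
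Neither $z_p$ nor $d_i(X^{-p})$ depends on $y_p$.

\begin{lemma}\label{lem:key}
Let $p\in M^*(i)$.
\begin{enumerate}
\item[(a)] We have $\hat\pi_i(X)\ge z_p$. If $y_p>z_p$, then $p$ is assigned in $\mu$.
\item[(b)] If $d_i(X)\ge1$, then $z_p<0$, and $\mu$ assigns $p$ to a team $j$ with $\hat\pi_j(X)\le y_p$.
\item[(c)] We have $d_i(X)\le d_i(X^{-p})\le d_i(X)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is Lemma~\ref{lem:prices}(a).
Suppose that $p$ is unassigned, so that her bid containing $i$ is in $X$.
Let $X^\circ$ be $X$ without her bids.
By Lemma~\ref{lem:choice}(b), $C(X^\circ)=C(X)$.
Hence $X^\circ$ is settled, which gives $X^\circ\subseteq X^{-p}$, and $W(X^\circ)=W(X)$.
Take a heaviest assignment of $X^\circ$ that avoids one seat of $i$, and give that seat to $p$.
This shows that $W(X)\ge W(X^\circ)-\pi_i(X^\circ)+w(p,i)$.
Therefore
\[
\pi_i(X^{-p})\ge\pi_i(X^\circ)\ge w(p,i)\ge\rho_i+y_p,
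\]
that is, $y_p\le z_p$.

(b) By (a) and Lemma~\ref{lem:prices}(c), $z_p\le\hat\pi_i(X)<0$.
So $p$ is assigned to some team $j$, which she weakly prefers to $i$ because her bid is allowed.
If she is indifferent between them, then $d_j(X)\ge1$ by Lemma~\ref{lem:prices}(d), and so $\hat\pi_j(X)<0$.
If she strictly prefers $j$, then the stability of $M^*$ implies that $j$ is full in $M^*$ and ranks all its members there at least as high as $p$.
Lemma~\ref{lem:prices}(b) then gives $\pi_j(X)\le w(p,j)\le\rho_j+y_p$.

(c) The first inequality is Lemma~\ref{lem:prices}(a).
A participant other than $p$ who has no bid in $C(X^{-p})$ has all her allowed bids in $X^{-p}$, and hence has none in $C(X)$.
Thus $|C(X)|\le|C(X^{-p})|+1$.
A maximum-size assignment of $X^{-p}$ therefore becomes one of $X$ after at most one augmentation, which fills at most one more seat of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
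Let $g\colon[0,1]\to[0,1]$ be nondecreasing, and extend it by $g(0)$ to the left and by $g(1)$ to the right.
Set $\beta_i=g(\hat\pi_i(X))$.
Set $\alpha_p=1-\beta_j$ if $\mu$ assigns $p$ to team $j$, and $\alpha_p=0$ if she is unassigned.
Writing $|\mu(i)|$ for the number of seats of $i$ that $\mu$ fills, define
\[
R_i=|\mu(i)|\,\beta_i+\sum_{p\in M^*(i)}\alpha_p .
\]
Then $|M|\ge|\mu|=\sum_iR_i$ by Lemma~\ref{lem:compare}.

If $d_i(X)=0$, then $|\mu(i)|=q_i\ge|M^*(i)|$, and Lemma~\ref{lem:key}(a) gives
\begin{equation}\label{eq:full}
R_i\ge\sum_{p\in M^*(i)}\Bigl(g(z_p)+\bigl(1-g(1)\bigr)\one[y_p>z_p]\Bigr).
\end{equation}
If $d_i(X)\ge1$, then Lemma~\ref{lem:key}(b) gives $z_p<0$ for all $p\in M^*(i)$, and
\begin{equation}\label{eq:slack}
R_i\ge|\mu(i)|\,g(0)+\sum_{p\in M^*(i)}\bigl(1-g(y_p)\bigr).
\end{equation}

\emph{Parts (i) and (ii):}
Take $g(x)=\frac15+\frac25x$.
Call $p\in M^*(i)$ \emph{safe} if $d_i(X^{-p})\ge2$, and define
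\[
\xi_p=\begin{cases}1-g(y_p)&\text{if $p$ is safe},\\ g(z_p)+\frac25\one[y_p>z_p]&\text{otherwise}.\end{cases}
\]
Fixing the other lottery numbers determines both $z_p$ and whether $p$ is safe.
In either case the mean of $\xi_p$ over $y_p$ is $3/5$, so $\E\xi_p=3/5$.
We compare $R_i$ with $\Xi_i=\sum_{p\in M^*(i)}\xi_p$, using Lemma~\ref{lem:key}(c).
\begin{itemize}
\item If $d_i(X)=0$, no member of $M^*(i)$ is safe, and \eqref{eq:full} gives $R_i\ge\Xi_i$.
\item If $d_i(X)\ge2$, all members are safe, and \eqref{eq:slack} gives $R_i\ge\Xi_i$.
\item If $d_i(X)=1$, then $|\mu(i)|\ge q_i-1$.
Each unsafe member has $z_p<0$, so $\xi_p=\frac35=1-g(y_p)+\frac{2y_p-1}5$.
By \eqref{eq:slack},
\[
R_i-\Xi_i\ge\frac{q_i-1}{5}-\sum_{p\in M^*(i)\text{ unsafe}}\frac{2y_p-1}{5}.
\]
The right side is nonnegative unless $M^*(i)$ consists of $q_i$ unsafe members.
In that case it equals $-\frac15\bigl(1-2\sum_{p\in M^*(i)}(1-y_p)\bigr)$.
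\end{itemize}
For $k$ independent uniform variables $U_1,\dots,U_k$ on $(0,1)$,
\[
\E\max\Bigl\{0,\,1-2\sum_{\ell=1}^kU_\ell\Bigr\}=\int_0^1\frac{(s/2)^k}{k!}\,ds=\frac1{2^k(k+1)!}.
\]
Summing over teams, we obtain
\[
\E|M|\ge\frac35\OPT-\sum_{i:\,|M^*(i)|=q_i}\frac{1}{5\cdot2^{q_i}(q_i+1)!}.
\]
Each term of the sum is at most $1/20$, which proves (i).
If all quotas are at least $q$, the sum has at most $\OPT/q$ terms, which proves (ii).

\smallskip
\emph{Part (iii):}
Let $c=4/(5+\sqrt3)$, which is a root of $11c^2-20c+8$.
Take $g(x)=\max\{c/2,\;2c-1+(1-c)x\}$.
Then $g(0)=c/2$ and $g(1)=c$, and the quadratic equation gives
\[
1-\int_0^1g(x)\,dx=\frac{3(1-c)}2-\frac{(2-3c)^2}{8(1-c)}=c .
\]
This time, define
\[
\xi_p=\begin{cases}1-g(y_p)&\text{if }z_p\le0,\\ g(z_p)+(1-c)\one[y_p>z_p]&\text{if }z_p>0.\end{cases}
\]
Fix the other lottery numbers.
The mean of $\xi_p$ is $c$ if $z_p\le0$ or $z_p\ge1$.
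Otherwise, it is at least $2c-1+(1-c)z_p+(1-c)(1-z_p)=c$.

It remains to check that $R_i\ge\sum_{p\in M^*(i)}\xi_p$.
If $d_i(X)\ge1$, this follows from \eqref{eq:slack}.
If $d_i(X)=0$, we use \eqref{eq:full}.
A member with $z_p>0$ contributes exactly $\xi_p$ there, and a member with $z_p\le0$ contributes $c/2+1-c=1-g(0)\ge\xi_p$.
Hence $\E|M|\ge c\cdot\OPT$.
\end{proof}

\section{Optimality of the Guarantee}\label{sec:limit}

We next show that no mechanism improves on the coefficient $3/5$, regardless of its running time.

\begin{theorem}\label{thm:limit}
For every $\delta>0$, there is a number $m$ such that the following holds for all $q$ and $D$.
In some market with $m$ teams and all quotas at least $q$, every Pareto-stable, group-strategyproof randomized mechanism has a profile on which its expected size is less than $(\frac35+\delta)\OPT-D$.
The same bound holds in some market in which all quotas are~$1$.
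\end{theorem}

We will draw the lists at random.
Strategyproofness makes a participant's options independent of her own list, but we need more: participants with different lists must fare similarly \emph{within a single realization}.
The next lemma derives this from the absence of manipulations by pairs.

Suppose that some participants draw their lists independently from a common distribution, while the others have fixed lists.
Call a set $S$ of teams a \emph{top set} of a list if it is the union of an initial segment of its tiers.

\begin{lemma}\label{lem:moment}
Fix a deterministic group-strategyproof mechanism.
Let $a$ and $b$ be distinct lists with a common top set $S$, drawn by $n_a>0$ and $n_b>0$ participants in expectation.
Let $N_a$ and $N_b$ count the participants who draw these lists and are matched in $S$.
Then
\[
\E\Bigl(\frac{N_a}{n_a}-\frac{N_b}{n_b}\Bigr)^2\le\frac1{n_a}+\frac1{n_b}.
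\]
\end{lemma}

\begin{proof}
Condition on the set $I$ of participants who draw $a$ or $b$, and on all lists outside $I$.
Each $p\in I$ then has list $a$ independently with probability $\theta=n_a/(n_a+n_b)$.
Let $\chi_p=\one[p\text{ has list }a]-\theta$, and let $s_p$ indicate that $p$ is matched in $S$.
By strategyproofness, $s_p$ does not depend on whether $p$ herself has $a$ or $b$.

Take distinct $p,p'\in I$ and fix all other lists.
Now $s_p$ is a function of the list of $p'$ alone, and $s_{p'}$ is a function of the list of $p$ alone.
With $\Delta=s_p(a)-s_p(b)$ and $\Delta'=s_{p'}(a)-s_{p'}(b)$, we have
\[
\E[\chi_ps_p\,\chi_{p'}s_{p'}]=\E[\chi_{p'}s_p]\cdot\E[\chi_ps_{p'}]=\theta^2(1-\theta)^2\Delta\Delta'.
\]
If $\Delta=\Delta'=1$, then neither participant is matched in $S$ when both report $b$, but both are when both report $a$.
This would be a successful joint manipulation, and the case $\Delta=\Delta'=-1$ is symmetric.
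Hence $\Delta\Delta'\le0$.

All cross terms are thus nonpositive, and $\E\bigl(\sum_{p\in I}\chi_ps_p\bigr)^2\le|I|\,\theta(1-\theta)$.
Averaging over the conditioning turns the right side into $\kappa=n_an_b/(n_a+n_b)$.
Finally, $\sum_{p\in I}\chi_ps_p=\kappa\,(N_a/n_a-N_b/n_b)$, so the expectation in the statement is at most $1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $L\ge2$ with $\frac{3L-1}{5L-3}<\frac35+\delta$.
Let $N$ tend to infinity, with $\sqrt N$ a multiple of $L$.

\smallskip
\emph{The market:}
For each $t\in\{1,\dots,L-1\}$, there are a team $A_t$ with $N$ seats and a team $B_t$ with $tN/L$ seats.
One further team $Z$ has a seat for everyone.
For each $t$, there are $tN/L$ \emph{local} participants, who list only $B_t$.
There are also $LN+(L-1)(N+2\sqrt N)$ \emph{mobile} participants.
Every team accepts all mobile participants and is indifferent among them.
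Team $B_t$ also accepts its local participants, and ranks them below all mobile ones.
Each mobile participant independently draws a list, with probabilities proportional to the following expected counts.
\begin{center}
\begin{tabular}{lll}
\toprule
Type & List & Expected count\\
\midrule
$u$ & $A_1\succ A_2\succ\dots\succ A_{L-1}\succ Z$ & $LN$\\
$e_t$ & $(A_t,B_t)$ & $N$\\
$f_t$ & $A_t\succ B_t$ & $\sqrt N$\\
$h_t$ & $A_t\succ A_1\succ\dots\succ A_{t-1}$ & $\sqrt N$\\
\bottomrule
\end{tabular}
\end{center}
By Chebyshev's inequality, with probability $1-o(1)$ every count is within $o(N)$ of its expectation.

\smallskip
\emph{A large stable matching:}
Break ties so that $A_t$ and the participants of type $e_t$ rank each other first, and break all other ties arbitrarily.
A stable matching for the resulting strict preferences is stable for the original ones.
It places everyone of type $u$, since $Z$ has room.
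It places $N-o(N)$ participants of type $e_t$ in $A_t$.
It also fills $B_t$, as otherwise a local participant would block.
These groups are disjoint, so
\[
\E\,\OPT\ge LN+(L-1)N+\frac{(L-1)N}2-o(N)=\frac{5L-3}{2}N-o(N).
\]

\emph{The output of a mechanism:}
Fix a deterministic Pareto-stable, group-strategyproof mechanism.
For a type $a$ and a set $S$ of teams, let $x(a,S)$ be the number of participants of type $a$ matched in $S$, divided by the expected count of that type.
Lemma~\ref{lem:moment} and Markov's inequality show that with probability $1-o(1)$, the following hold for all $t$:
\begin{align*}
x(e_t,\{A_t,B_t\})&=x(f_t,\{A_t,B_t\})+o(1),\\
x(f_t,\{A_t\})&=x(h_t,\{A_t\})+o(1),\\
x(h_t,\{A_1,\dots,A_t\})&=x(u,\{A_1,\dots,A_t\})+o(1).
\end{align*}
The error terms and the failure probability do not depend on the mechanism.
Assume that these estimates and the estimates on the counts hold.

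We claim that for each $t$, at most $tN/L+o(N)$ participants are matched among those of type $e_t$ and the local participants of $B_t$ together.
If no participant of type $e_t$ is in $A_t$, this follows from the quota of $B_t$.
So suppose that one of them is in $A_t$.
Then no participant of type $f_t$ is in $B_t$, since exchanging the two would benefit her and leave everyone else indifferent.
Chaining the three estimates gives
\[
x(e_t,\{A_t,B_t\})\le x(u,\{A_1,\dots,A_t\})+o(1)\le\frac{tN}{LN}+o(1).
\]
Thus at most $tN/L+o(N)$ participants of type $e_t$ are matched.
As $t<L$, some participant of this type is unmatched when $N$ is large.
By stability, $B_t$ then has no local member, and the claim follows.

The remaining participants have type $u$, $f_t$, or $h_t$, and there are $LN+o(N)$ of them.
The expected size of the output is therefore at most
\[
LN+\sum_{t=1}^{L-1}\frac{tN}{L}+o(N)=\frac{3L-1}2N+o(N).
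\]
By averaging, the same bound holds for every randomized mechanism in the theorem.
By the choice of $L$, it is less than $(\frac35+\delta)\E\,\OPT-D$ for large $N$, so some profile has the required property.
The market has $m=2L-1$ teams, and all quotas are at least $N/L$.

For unit quotas, replace each team by one copy per seat, with the copies tied in every list.
The argument applies unchanged, with $A_t$, $B_t$, and $Z$ denoting sets of copies.
\end{proof}

\section{Discussion}

We have shown that a single lottery, combined with expanding eligibility and a size-first objective, attains the optimal coefficient $3/5$ among Pareto-stable, group-strategyproof mechanisms.
This is strictly less than the fraction $1-1/e$ that is attainable with the corresponding properties in house allocation.

Our results do not determine the exact guarantee when quotas are small and no additive loss is permitted.
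In one-to-one markets, it lies between $4/(5+\sqrt3)>0.594$ and $0.6$.
Our analysis loses only at teams with slack exactly one, and we do not know whether Algorithm~\ref{alg:main} actually falls below $3/5$ on any instance.
Theorem~\ref{thm:limit} also uses both Pareto optimality and immunity to manipulation by pairs.
It does not cover mechanisms that give up the former, or that are strategyproof only for individuals.

Finally, putting size first sacrifices the fairness among teams that \citet{IgarashiEtAl25} provide.
If each participant and each seat in Example~\ref{ex:warm} is duplicated, our algorithm gives both copies of $p_1$ to team~$2$, although team~$1$ prefers them to its own members and they would be equally happy there.
It would be interesting to determine the best size guarantee that is compatible with their fairness notion.

\end{document}
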